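\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Bog}{Bog}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Nematic liquid crystal flows with heat effect]{A short proof of local and global existence for nematic liquid crystal flows with heat effect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q35; Secondary 35B35, 35B65, 76A15, 76D03}

\begin{abstract}
We consider an incompressible nematic liquid crystal with temperature-dependent viscosity in a bounded domain of $\mathbb{R}^N$, $N=2,3$. Bian and Xiao [J. Differential Equations, 2017] showed that strong solutions exist locally in time, and globally near a constant equilibrium. We give a short proof of both theorems for the whole range of exponents. The only maximal regularity results quoted are those for the heat and Stokes equations with constant coefficients; the variable viscosity is handled by partitioning its range. The proof also identifies the compatibility conditions that the data must satisfy, removes a restriction on the exponents, and gives exponential convergence to an equilibrium.
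\end{abstract}

\maketitle

\section{Introduction}

A nematic liquid crystal flows like a liquid, while its elongated molecules keep a preferred local direction. Its material parameters, the viscosity among them, change with the temperature. The physical background can be found in \cite{dGP}.

We study the following model for the velocity $u$, the director $d$, the pressure $P$ and the temperature $\theta$ in a bounded smooth domain $\Omega\subset\mathbb{R}^N$, $N=2,3$:
\begin{equation}\label{sys}
\begin{cases}
\partial_t u+u\cdot\nabla u-\divv\big(\mu(\theta)\cD(u)\big)+\nabla P=-\Delta d\cdot\nabla d,\\
\partial_t d+u\cdot\nabla d=\Delta d+|\nabla d|^2d,\\
\partial_t\theta+u\cdot\nabla\theta-\Delta\theta=\frac12\mu(\theta)|\cD(u)|^2+\big|\Delta d+|\nabla d|^2d\big|^2,\\
\divv u=0,\quad |d|=1.
\end{cases}
\end{equation}
Here $\cD(u)$ is the symmetric part of $\nabla u$. The initial and boundary conditions are
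\begin{equation}\label{ibc}
(u,d,\theta)|_{t=0}=(u_0,d_0,\theta_0),\qquad (u,\cB d,\partial_\nu\theta)|_{\partial\Omega}=0,
\end{equation}
where $\cB d=\partial_\nu d$ (the Neumann case) or $\cB d=d-\ee$ (the Dirichlet case), and $\ee$ is a fixed unit vector. Of the viscosity we require only that
\begin{equation}\label{visc}
\mu:\mathbb{R}\to[\underline\mu,\bar\mu]\subset(0,\infty)\quad\text{is Lipschitz continuous.}
\end{equation}

At constant temperature, the first two equations form a simplified version of the model of Ericksen \cite{Er} and Leslie \cite{Le}. Lin--Liu \cite{LL} analysed its Ginzburg--Landau approximation, and Lin--Lin--Wang \cite{LLW} constructed global weak solutions in two dimensions. Strong solutions near equilibrium were obtained through maximal regularity by Hu--Wang \cite{HW}, without the term $|\nabla d|^2d$, and by Hieber--Nesensohn--Pr\"uss--Schade \cite{HNPS}.

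For non-isothermal models, weak solutions were constructed by Feireisl--Rocca--Schimperna \cite{FRS} and Li--Xin \cite{LX}, and small global solutions in Besov spaces by De Anna--Liu \cite{DL}. Hieber--Pr\"uss \cite{HP,HP2} proved well-posedness and exponential convergence near equilibria for thermodynamically consistent models. They use the theory of quasilinear parabolic equations, which takes as input maximal regularity for a linearization with variable coefficients.

The theorems proved here are due to Bian--Xiao \cite[Theorems 1.2 and 1.3]{BX}; we refer throughout to the arXiv version of that paper, and to \cite{BX2} for an extension to variable density. Their proof rests on an estimate for the Stokes system with viscosity $\mu(\theta(t,x))$, with constants that are explicit in $\theta$. Following Danchin \cite{Da}, they derive it by localizing in space and in time, using the Stokes system with prescribed divergence, boundary trace inequalities and a duality estimate for the pressure. We shall need none of these.

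Let us fix the function spaces. We write $\Omega_T=(0,T)\times\Omega$ and $L^\alpha_T(H)=L^\alpha(0,T;H)$, and similarly $W^{1,\alpha}_T(H)$. The exponents always satisfy
\begin{equation}\label{exp}
1<p<\infty,\quad 2\le s<\infty,\quad N<r\le q<\infty,\quad \frac2p+\frac Nr<1+\frac1s+\frac N{2q}\ (<2).
\end{equation}
Let $L^r_\sigma$ be the space of divergence-free fields in $L^r$ with zero normal trace, and put
\begin{gather*}
D(A_r)=W^{2,r}\cap W^{1,r}_0\cap L^r_\sigma,\qquad D^{1-\frac1p,p}_{A_r}=(L^r_\sigma,D(A_r))_{1-\frac1p,p},\\
M^{\alpha,\beta}_T=W^{1,\alpha}_T(L^\beta)\cap L^\alpha_T(W^{2,\beta}),\qquad
\DD_T=W^{1,p}_T(W^{1,r})\cap L^p_T(W^{3,r}).
\end{gather*}

\begin{definition}\label{def:strong}
For $0<T\le\infty$, let $E_T$ be the Banach space of all $(u,d,P,\theta)$ with
\[
u\in W^{1,p}_T(L^r_\sigma)\cap L^p_T(D(A_r)),\quad d\in\DD_T,\quad P\in L^p_T(W^{1,r}),\quad \theta\in M^{s,q}_T,
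\]
and $\int_\Omega P\,dx=0$. For finite $T$, a \emph{strong solution} on $(0,T)$ is an element of $E_T$ which satisfies \eqref{sys}--\eqref{ibc}.
\end{definition}

By the trace theorem \eqref{trace} below, the norm of $E_T$ controls $(u,d,\theta)$ as a bounded continuous function of $t$ with values in
\[
\mathcal I=D^{1-\frac1p,p}_{A_r}\times B^{3-\frac2p}_{r,p}\times B^{2-\frac2s}_{q,s}.
\]
So $E_T$ is the space $E^{p,q,r,s}_T$ of \cite{BX}. (The definition there has $W^{1,p}_T$ for the pressure, evidently a misprint: the proofs use $L^p_T$.) The initial data will satisfy
\begin{equation}\label{data}
(u_0,d_0,\theta_0)\in\mathcal I,\qquad |d_0|=1,\qquad \cB d_0|_{\partial\Omega}=0.
\end{equation}

For large $p$ or $s$, a strong solution forces further conditions at the boundary. To state them, let $W^{2,\beta}_{\cB}$ consist of the functions in $W^{2,\beta}$ which satisfy the homogeneous Dirichlet or Neumann condition, according to the case, and write $W^{2,\beta}_\nu$ for the Neumann space. Let $V=W^{1,r}_0$ in the Dirichlet case and $V=W^{1,r}$ in the Neumann case. By elliptic regularity, $V_3=\{w\in W^{2,r}_{\cB}:\Delta w\in V\}$ is a closed subspace of $W^{3,r}$. Finally, with $d'=d-(d\cdot\ee)\ee$, consider the polynomial bijection
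\begin{equation}\label{Psi}
\Psi(d)=d-\ee+\tfrac12|d'|^2\ee,\qquad \Psi^{-1}(w)=\ee+w-\tfrac12|w'|^2\ee.
\end{equation}

\begin{definition}\label{def:comp}
Data satisfying \eqref{data} are \emph{compatible} if
\[
\Psi(d_0)\in Z_d:=(V,V_3)_{1-\frac1p,p},\qquad \theta_0\in Z_\theta:=(L^q,W^{2,q}_\nu)_{1-\frac1s,s}.
\]
We set $\delta=\|(u_0,d_0-\ee,\theta_0)\|_{\mathcal I}$ and $\delta_*=\delta+\|\Psi(d_0)\|_{Z_d}+\|\theta_0\|_{Z_\theta}$.
\end{definition}

Call the exponents \emph{borderline} if $\frac2s+\frac1q=1$, or if $\frac2p+\frac1r=1$ in the Dirichlet case. For all other exponents (see Section \ref{sec:heat}) we have $\delta_*\le C\delta$ when $\delta\le1$, and compatibility just means that, on $\partial\Omega$,
\begin{equation}\label{concrete}
\begin{aligned}
\partial_\nu\theta_0&=0&&\text{if }\tfrac2s+\tfrac1q<1,\\
\Delta d_0+|\nabla d_0|^2d_0&=0&&\text{if }\tfrac2p+\tfrac1r<1,\text{ in the Dirichlet case.}
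\end{aligned}
\end{equation}
In particular it is automatic for $p=s=2$. The local result reads as follows.

\begin{theorem}\label{local}
Assume \eqref{visc}, \eqref{exp} and \eqref{data}. Then \eqref{sys}--\eqref{ibc} has a strong solution on some interval $(0,T_0)$ if and only if the data are compatible. On any interval there is at most one strong solution.
\end{theorem}

Near the equilibrium $(u,d,\theta)=(0,\ee,0)$ the solution is global.

\begin{theorem}\label{global}
Assume \eqref{visc} and \eqref{exp}. There are $\delta_0,\omega,C>0$ such that, for all compatible data with $\delta\le\delta_0$, the strong solution exists on $(0,T)$ for every $T>0$. Moreover, there are a constant $\theta_\infty$ and a constant unit vector $d_\infty$, equal to $\ee$ in the Dirichlet case, such that
\begin{equation}\label{decay}
|d_\infty-\ee|+|\theta_\infty|+\big\|e^{\omega t}(u,d-d_\infty,P,\theta-\theta_\infty)\big\|_{E_\infty}\le C\delta_*.
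\end{equation}
\end{theorem}

\begin{remark}
These statements differ from those of \cite{BX} in three respects.
\begin{enumerate}
\item Compatibility is not listed among the hypotheses in \cite{BX}. By Theorem \ref{local}, no strong solution exists without it. The same argument bounds $\delta_*$ in terms of the norm of the solution, which is why $\delta_*$ has to appear in \eqref{decay} for borderline exponents.
\item The global bound in \cite{BX} is written for $\|(u,d-\ee,P,\theta)\|_{E_\infty}$. This norm is infinite for the constant solution $(0,\ee,0,\varepsilon)$, $\varepsilon\neq0$, so the limits must be subtracted. Estimate \eqref{decay} bounds every term of that norm other than $\|\theta\|_{L^s_\infty(L^q)}$ and, in the Neumann case, $\|d-\ee\|_{L^p_\infty(L^r)}$. It also bounds each of these two whenever it is finite, since the corresponding limit is then zero.
\item The hypothesis $p\le2s$ of \cite[Theorem 1.3]{BX} is not needed. The exponential convergence, known for the models of \cite{HNPS,HP}, comes with the proof.
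\end{enumerate}
\end{remark}

Two observations make the proof short. The first concerns the viscosity. Theorem \ref{global} needs only the Stokes system with constant viscosity, and Theorem \ref{local} needs only a right inverse, on a short time interval, for a continuous viscosity $a(x)$. We build it by gluing solutions with constant viscosities, each defined on all of $\Omega$, along the level sets of $a$. The range of $a$ is one-dimensional, so accuracy $\varepsilon$ costs only $O(1/\varepsilon)$ pieces. This is few enough to sum the errors crudely, even when $p\ne r$.

The second is that the fixed point argument needs only two derivatives of $d$. In the resulting larger space, one application of H\"older's inequality bounds the lower order terms for both theorems. The third derivative is recovered afterwards from a heat equation for $\Psi(d)$.

The other ingredients are familiar. Freezing coefficients and correcting the divergence by Bogovski\u{\i}'s operator is a standard way to build a parametrix; compare \cite{Da,GHHS}. Schauder's theorem in a weak topology, uniqueness by an energy estimate, and exponential weights are common devices in fluid mechanics. The map $\Psi$ imitates normal coordinates at $\ee$, and the proof that $|d|=1$ is the usual one, found also in \cite{BX}.

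Section \ref{sec:lin} collects the linear results. Theorem \ref{local} is proved in Section \ref{sec:loc} and Theorem \ref{global} in Section \ref{sec:glob}. The appendix contains the construction for variable viscosity.

\section{The linear theory}\label{sec:lin}

\subsection{The heat equation}\label{sec:heat}
Let $1<\alpha,\beta<\infty$. For Banach spaces $H_1\hookrightarrow H_0$ and $0<T\le\infty$, the trace theorem \cite[Theorem III.4.10.2]{Am} states that
\begin{equation}\label{trace}
\mathbb H_T:=W^{1,\alpha}_T(H_0)\cap L^\alpha_T(H_1)\hookrightarrow C_b\big(\overline{(0,T)};H_{\rm tr}\big),\qquad H_{\rm tr}:=(H_0,H_1)_{1-\frac1\alpha,\alpha}.
\end{equation}

\begin{theorem}\label{heat}
With either boundary condition, let $(H_0,H_1)$ be $(L^\beta,W^{2,\beta}_{\cB})$ or $(V,V_3)$. Consider $\partial_tv-\Delta v=f$ with $v(0)=v_0\in H_{\rm tr}$.
\begin{enumerate}[i)]
\item If $T<\infty$ and $f\in L^\alpha_T(H_0)$, there is a unique solution $v\in\mathbb H_T$, and
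\[
\|v\|_{\mathbb H_T}\le C_T\big(\|v_0\|_{H_{\rm tr}}+\|f\|_{L^\alpha_T(H_0)}\big).
\]
\item Let $\omega>0$ be small enough. If $e^{\omega t}f\in L^\alpha_\infty(H_0)$, there is a constant $v_\infty$, zero in the Dirichlet case, such that
\[
|v_\infty|+\|e^{\omega t}(v-v_\infty)\|_{\mathbb H_\infty}\le C_\omega\big(\|v_0\|_{H_{\rm tr}}+\|e^{\omega t}f\|_{L^\alpha_\infty(H_0)}\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For $H_0=L^\beta$, part i) is the classical maximal regularity theorem. It holds also for $T=\infty$, provided that in the Neumann case one restricts to functions of mean zero; see \cite{DHP} and \cite[Chapters 3 and 6]{PS}. By Seeley's theorem (\cite{Se}, \cite[Corollary 2.3]{Gr}), $(1-\Delta)^{1/2}$ maps $(V,V_3)$ isomorphically onto $(L^r,W^{2,r}_{\cB})$. It commutes with $\Delta$ and preserves means, so the same statements hold for $H_0=V$.

On the half-line, the equation for $e^{\omega t}v$ has $\Delta+\omega$ in place of $\Delta$, which is a small perturbation. This proves ii), except for the mean $\bar v$ in the Neumann case. For the mean, put $v_\infty=\bar v_0+\int_0^\infty\bar f\,dt$ and apply Young's convolution inequality to
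\[
e^{\omega t}(\bar v(t)-v_\infty)=-\int_t^\infty e^{-\omega(t'-t)}\,e^{\omega t'}\bar f(t')\,dt'.\qedhere
\]
\end{proof}

The trace spaces are described by Grisvard's theorem \cite[Theorem 4.3.3]{Tr}. For $0<\varsigma<2k$, the space $(L^\beta,D(\Delta^k))_{\varsigma/2k,\alpha}$ is the subspace of $B^\varsigma_{\beta,\alpha}$ defined by those boundary conditions of $D(\Delta^k)$ whose order is less than $\varsigma-\frac1\beta$, provided that none has order exactly $\varsigma-\frac1\beta$. The space $Z_\theta$ is the case $k=1$, $\varsigma=2-\frac2s$. By reiteration, $Z_d$ is the case $k=2$, $\varsigma=3-\frac2p$. In the Dirichlet case $\Delta\Psi(d_0)=\Delta d_0+|\nabla d_0|^2d_0$ on $\partial\Omega$, because $d_0'=0$ and $\nabla d_0'=\nabla d_0$ there. This gives \eqref{concrete}. The bound $\delta_*\le C\delta$ follows as well, since $B^{3-2/p}_{r,p}$ is an algebra.

\subsection{The Stokes equation}
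Let $\PP:L^r\to L^r_\sigma$ be the Helmholtz projection, which is bounded and has kernel $\nabla W^{1,r}$. For $u_0\in D^{1-\frac1p,p}_{A_r}$ and $f\in L^p_T(L^r)$, consider the problem
\begin{equation}\label{stokes}
\begin{cases}
\partial_tu-a\Delta u+\nabla P=f,\quad \divv u=0,\quad \int_\Omega P\,dx=0,\\
u|_{t=0}=u_0,\quad u|_{\partial\Omega}=0,
\end{cases}
\end{equation}
and the estimate
\begin{equation}\label{mr}
\|u\|_{M^{p,r}_T}+\|P\|_{L^p_T(W^{1,r})}\le C\Big(\|u_0\|_{D^{1-\frac1p,p}_{A_r}}+\|f\|_{L^p_T(L^r)}\Big).
\end{equation}
We quote the classical result for constant viscosity; see \cite{GS} or \cite[Theorem 3.2]{Da}.

\begin{theorem}\label{const}
If $a>0$ is constant and $0<T\le\infty$, then \eqref{stokes} has a unique solution in $M^{p,r}_T\times L^p_T(W^{1,r})$. It satisfies \eqref{mr}, with $C$ independent of $T$ and uniform for $a$ in compact subsets of $(0,\infty)$.
\end{theorem}

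By the perturbation argument used above, \eqref{mr} with $T=\infty$ remains true when $u$, $P$ and $f$ are multiplied by $e^{\omega t}$, for small $\omega>0$. For large data we need one more result, which is deduced from Theorem \ref{const} in the appendix.

\begin{theorem}\label{var}
Let $a\in C(\overline\Omega)$ be positive. There are $\tau>0$ and a linear map $(u_0,f)\mapsto(u,P)$ such that \eqref{stokes} and \eqref{mr} hold with $T=\tau$.
\end{theorem}

\begin{remark}
Much more general results on variable viscosity are known \cite{AT,BP}. We do not use them, nor do we need to know how $\tau$ and $C$ depend on $a$.
\end{remark}

\section{Existence for a short time}\label{sec:loc}

We begin with the space for the fixed point argument and two estimates. By \eqref{exp}, which includes $r>N$, we can fix $m>\max\{p,2s\}$ and $\rho>p$ such that
\begin{equation}\label{m}
\frac2p+\frac Nr<1+\min\Big\{\frac2m+\frac N{2q},\ \frac2\rho\Big\}.
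\end{equation}
Note that $m>4$. The unknown is $U=(u,z,\theta)$, where $z=d-\ee$. We set
\begin{align*}
X_T&=M^{p,r}_T\times M^{m,2q}_T\times M^{2,q}_T,\\
Y_T&=L^p_T(L^r)\times L^m_T(L^{2q})\times\big(L^2_T(L^q)\cap L^s_T(L^q)\big),
\end{align*}
each with the maximum of the three norms, and
\[
[U]_T=\|(u,\nabla z)\|_{L^\infty(\Omega_T)}+\|\nabla\theta\|_{L^\infty_T(L^q)}+\|(\nabla u,\nabla^2z)\|_{L^m_T(L^{2q})}+\|\nabla u\|_{L^\rho_T(L^\infty)}.
\]

\begin{lemma}\label{emb}
There is $\gamma>0$ such that, for $0<T\le\infty$,
\[
[U]_T+\|(u,z,\nabla z,\theta)\|_{C^\gamma(\overline{\Omega_T})}\le C_T\|U\|_{X_T}.
\]
\end{lemma}

\begin{proof}
By \eqref{trace}, $U(t)$ is bounded in $B^{2-2/p}_{r,p}\times B^{2-2/m}_{2q,m}\times B^1_{q,2}$. This space embeds in $C^\varepsilon\times C^{1+\varepsilon}\times C^\varepsilon$ for some $\varepsilon>0$, and $B^1_{q,2}\hookrightarrow W^{1,q}$ because $q\ge2$. The bound on $\partial_tU$ makes $U$ H\"older continuous in time with values in $L^r$, and interpolation gives the $C^\gamma$ bound.

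It remains to estimate $\nabla u$. For $(\alpha,\beta)=(m,2q)$ or $(\rho,\infty)$, condition \eqref{m} gives
\[
(B^{2-2/p}_{r,p},W^{2,r})_{p/\alpha,1}=B^{2-2/p+2/\alpha}_{r,1}\hookrightarrow W^{1,\beta}.
\]
Hence $\|\nabla u\|_{L^\beta}^\alpha\le C\|u\|_{B^{2-2/p}_{r,p}}^{\alpha-p}\|u\|_{W^{2,r}}^p$, and we integrate in time.
\end{proof}

If $\divv u=0$, then $\divv(\mu(\theta)\cD(u))=\frac12\mu(\theta)\Delta u+\cD(u)\nabla(\mu(\theta))$. The lower order terms of \eqref{sys} are therefore $F=(F_1,F_2,F_3)$, where
\begin{align*}
F_1(U)&=\cD(u)\nabla(\mu(\theta))-u\cdot\nabla u-\Delta z\cdot\nabla z,\\
F_2(U)&=|\nabla z|^2(\ee+z)-u\cdot\nabla z,\\
F_3(U)&=\tfrac12\mu(\theta)|\cD(u)|^2+\big|\Delta z+|\nabla z|^2(\ee+z)\big|^2-u\cdot\nabla\theta.
\end{align*}

\begin{lemma}\label{nonlin}
There is $\kappa>0$ with the following property. If $|z|+|\nabla z|\le\Lambda$, $\omega\ge0$, and $\chi:(0,T)\to[0,1]$ is integrable, then
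\[
\|\chi e^{2\omega t}F(U)\|_{Y_T}\le C_\Lambda\big(\|\chi\|_{L^1}^\kappa+\|\chi\|_{L^1}\big)\,[e^{\omega t}U]_T^2.
\]
\end{lemma}

\begin{proof}
Up to a factor $C_\Lambda$, each $|F_i|$ is at most the sum of the quadratic expressions in its row:
\[
\begin{array}{lll}
F_1:&(|u|+|\nabla\theta|)|\nabla u|\in L^\rho_T(L^q),&|\nabla z||\nabla^2z|\in L^m_T(L^{2q});\\[3pt]
F_2:&(|u|+|\nabla z|)|\nabla z|\in L^\infty_T(L^\infty);&\\[3pt]
F_3:&|\nabla u|^2+|\nabla^2z|^2\in L^{m/2}_T(L^q),&|\nabla z|^2+|u||\nabla\theta|\in L^\infty_T(L^q).
\end{array}
\]
After multiplication by $e^{2\omega t}$, each expression has norm at most $C[e^{\omega t}U]_T^2$ in the space shown. Its space exponent is at least the one required in $Y_T$, and its time exponent $\alpha_1$ is strictly larger than the required one, $\alpha$. Now use H\"older's inequality in the form $\|\chi g\|_{L^\alpha}\le\|\chi\|_{L^1}^{1/\alpha-1/\alpha_1}\|g\|_{L^{\alpha_1}}$.
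\end{proof}

We prove Theorem \ref{local} in four steps. Compatibility enters only in the last.

\medskip
\textbf{Step 1: An invariant set.}
Let $a=\frac12\mu(\theta_0)$, and take $\tau$ from Theorem \ref{var}. Let $\chi$ be the indicator function of $(0,T_0)$, where $T_0\le\min\{\tau,1\}$. For $U\in X_\tau$, define $\Phi(U)=(\tilde u,\tilde z,\tilde\theta)$ by solving
\begin{equation}\label{Phi}
\begin{cases}
\partial_t\tilde u-a\Delta\tilde u+\nabla\tilde P=\chi\big\{(\tfrac12\mu(\theta)-a)\Delta u+F_1(U)\big\},\quad\divv\tilde u=0,\\
\partial_t\tilde z-\Delta\tilde z=\chi F_2(U),\\
\partial_t\tilde\theta-\Delta\tilde\theta=\chi F_3(u,\tilde z,\theta)
\end{cases}
\end{equation}
on $(0,\tau)$ with the solution operators of Theorems \ref{var} and \ref{heat}. Observe that the last equation contains $\tilde z$. The boundary conditions are the homogeneous ones, and the initial values are $(u_0,d_0-\ee,\theta_0)$. They lie in the required trace spaces by Grisvard's theorem, because $\cB d_0=0$ and, by \eqref{m} and $s\ge2$,
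\[
B^{3-2/p}_{r,p}\hookrightarrow B^{2-2/m}_{2q,m},\qquad B^{2-2/s}_{q,s}\hookrightarrow B^1_{q,2}=(L^q,W^{2,q}_\nu)_{\frac12,2}.
\]
Thus a component of $\Phi(U)$ has norm at most $R:=C_0(\delta+1)$ as soon as its right-hand side has norm at most $1$. Here $C_0$ does not depend on $T_0$. Let
\[
\mathcal K=\{U\in X_\tau:\ \|U\|_{X_\tau}\le R,\ \theta(0)=\theta_0\}.
\]
This set is closed and convex, and it contains the solution of \eqref{Phi} with zero right-hand sides. For $U\in\mathcal K$, Lemma \ref{emb} gives $|\theta(t)-\theta_0|\le CRt^\gamma$. Together with Lemma \ref{nonlin} for $\omega=0$, this yields
\[
\|\chi(\tfrac12\mu(\theta)-a)\Delta u\|_{L^p_\tau(L^r)}+\|\chi F(U)\|_{Y_\tau}\le C_R(T_0^\gamma+T_0^\kappa)\le1
\]
if $T_0$ is small. So $\tilde u$ and $\tilde z$ have norm at most $R$. Then $(u,\tilde z,\theta)\in\mathcal K$, and the same bound follows for $\tilde\theta$. Hence $\Phi(\mathcal K)\subset\mathcal K$.

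\medskip
\textbf{Step 2: A fixed point.}
The space $X_\tau$ is separable and reflexive, so $\mathcal K$ is compact and metrizable in the weak topology. Let $U_k\rightharpoonup U$ in $\mathcal K$. By Lemma \ref{emb} and the Arzel\`a--Ascoli theorem, $u_k$, $z_k$, $\nabla z_k$ and $\theta_k$ converge uniformly. This has three consequences.
\begin{itemize}
\item $F_2(U_k)\to F_2(U)$ uniformly, so $\tilde z_k\to\tilde z$ in the norm of $M^{m,2q}_\tau$.
\item $\nabla u_k\to\nabla u$ in $L^1(\Omega_\tau)$, by the inequality $\|\nabla v\|_{L^r}^2\le C\|v\|_{L^r}\|v\|_{W^{2,r}}$. The sequence is bounded in $L^4(\Omega_\tau)$, so it converges in $L^2(\Omega_\tau)$.
\item $\nabla(\mu(\theta_k))\rightharpoonup\nabla(\mu(\theta))$ in $L^2(\Omega_\tau)$, since this sequence is bounded there.
\end{itemize}
Every product on the right of \eqref{Phi} thus has at most one factor that converges only weakly, and passes to the limit in distributions. Being bounded, the right-hand sides converge weakly in $L^p_\tau(L^r)\times L^m_\tau(L^{2q})\times L^2_\tau(L^q)$. The solution operators are affine and continuous, so $\Phi(U_k)\rightharpoonup\Phi(U)$.

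By the Schauder--Tychonoff theorem, $\Phi$ has a fixed point. On $(0,T_0)$ it satisfies \eqref{sys}--\eqref{ibc}, except possibly for $|d|=1$, with $P\in L^p_{T_0}(W^{1,r})$.

\medskip
\textbf{Step 3: The constraint and uniqueness.}
Consider any such solution in $X_T$, $T<\infty$. The function $\varphi=|d|^2-1$ has zero initial and boundary data, and
\[
\partial_t\varphi+u\cdot\nabla\varphi-\Delta\varphi=2|\nabla d|^2\varphi.
\]
Since $\nabla d$ is bounded, testing with $\varphi$ and using Gronwall's lemma gives $|d|=1$.

Every strong solution has $U\in X_T$. Indeed, the estimate for $u$ in Lemma \ref{emb} applies to $\nabla d\in M^{p,r}_T$ and gives $\nabla^2d\in L^m_T(L^{2q})$; the equation then gives the same for $\partial_td$. It therefore suffices to compare two solutions $U_1,U_2\in X_T$ with the same data. Put
\[
(v,\zeta,\vartheta)=U_1-U_2,\qquad y=(v,\zeta,\nabla\zeta,\vartheta),
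\]
\[
h=1+\sum_{i=1,2}\big(|\nabla u_i|+|\nabla^2d_i|+|\nabla\theta_i|^{1/2}\big)\in L^4_T(L^{2q}).
\]
Subtracting the equations, we obtain
\begin{gather*}
\partial_tv-\divv\big(\mu(\theta_1)\cD(v)\big)+\nabla(P_1-P_2)=\divv R_0+R_1,\\
\partial_t\zeta-\Delta\zeta=R_2,\qquad \partial_t\vartheta-\Delta\vartheta=R_3,
\end{gather*}
with $R_0=(\mu(\theta_1)-\mu(\theta_2))\cD(u_2)$. Since $u_i$, $d_i$, $\nabla d_i$ are bounded and $\mu$ is Lipschitz,
\[
|R_0|+|R_2|\le Ch|y|,\qquad |R_1|+|R_3|\le C\big(h|\nabla y|+h^2|y|\big).
\]
Test the three equations with $v$, $\zeta-\Delta\zeta$ and $\vartheta$. This is legitimate because $v,\vartheta\in W^{1,1}_T(L^2)\cap L^1_T(H^2)$ and $\zeta\in M^{2,2}_T$. Using $2\|\cD(v)\|_{L^2}^2=\|\nabla v\|_{L^2}^2$, the $H^2$ estimate for the Laplacian and Young's inequality, we find
\[
\frac d{dt}\|y\|_{L^2}^2+c\|y\|_{H^1}^2\le C\|hy\|_{L^2}^2\le C\|h\|_{L^{2q}}^2\|y\|_{L^2}\|y\|_{H^1}.
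\]
The last step uses $H^1\hookrightarrow L^{2q/(q-2)}$, which holds as $q>N$. Hence $\frac d{dt}\|y\|_{L^2}^2\le C\|h\|_{L^{2q}}^4\|y\|_{L^2}^2$. Gronwall's lemma gives $y=0$, and then $P_1=P_2$.

\medskip
\textbf{Step 4: Full regularity.}
Let $U\in X_T$ be a solution. We show that it is a strong solution if and only if the data are compatible.

By Lemma \ref{nonlin}, $\partial_t\theta-\Delta\theta=F_3(U)\in L^s_T(L^q)$. So Theorem \ref{heat} and \eqref{trace} show that $\theta\in M^{s,q}_T$ if and only if $\theta_0\in Z_\theta$.

For the director, the forcing $F_2$ need not take values in $V$, and this is the reason for introducing $\Psi$. The function $w=\Psi(d)\in M^{p,r}_T$ satisfies the homogeneous boundary condition and
\begin{equation}\label{w}
\partial_tw-\Delta w=G:=F_2+\big(d'\cdot F_2-|\nabla d'|^2\big)\ee.
\end{equation}
With a constant depending on $\|\nabla d\|_{L^\infty}$, we have
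\begin{equation}\label{G}
|G|+|\nabla G|\le C(|u|+|\nabla d|)\big(|\nabla u|+|\nabla d|+|\nabla^2d|\big),
\end{equation}
so $G\in L^p_T(W^{1,r})$. In the Dirichlet case, on $\partial\Omega$ we have $u=0$, $d=\ee$ and $\ee\cdot\partial_jd=\frac12\partial_j|d|^2=0$. Thus $F_2=|\nabla d|^2\ee$, $d'=0$ and $\nabla d'=\nabla d$ there, which gives $G=0$ on $\partial\Omega$. In both cases, therefore, $G\in L^p_T(V)$.

If $\Psi(d_0)\in Z_d$, existence in $V$ and uniqueness in $L^r$ (Theorem \ref{heat}) give $w\in\DD_T$. Conversely, if $w\in\DD_T$, then $w\in W^{1,p}_T(V)$ and $\Delta w=\partial_tw-G\in L^p_T(V)$. So $w\in L^p_T(V_3)$, and \eqref{trace} gives $\Psi(d_0)\in Z_d$. Finally, Leibniz's rule shows that, for $T\le\infty$,
\begin{equation}\label{tame}
\big\||f|^2\big\|_{\DD_T}\le C\|f\|_{L^\infty_T(W^{1,\infty})}\|f\|_{\DD_T}.
\end{equation}
By \eqref{Psi}, then, $w\in\DD_T$ if and only if $d\in\DD_T$. This proves Theorem \ref{local}.\qed

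\section{Global existence near equilibrium}\label{sec:glob}

We apply the same map on the half-line, with a constant viscosity.

\begin{proof}[Proof of Theorem \ref{global}]
Fix $\omega>0$ so small that the weighted estimates of Section \ref{sec:lin} hold for the finitely many spaces used below. Let $\mathcal X$ be the space of all
\[
U=(0,z_\infty,\theta_\infty)+e^{-\omega t}\hat U,\qquad z_\infty,\ \theta_\infty\text{ constant},\quad \hat U\in X_\infty.
\]
A component $v_\infty+e^{-\omega t}\hat v$ is given the norm $|v_\infty|+\|\hat v\|$, and $\|U\|_{\mathcal X}$ is the largest of the three norms. Define $\Phi$ by \eqref{Phi} on $(0,\infty)$, now with $a=\frac12\mu(0)$ and without the factor $\chi$.

Let $\|U\|_{\mathcal X}\le R\le1$. Since $[e^{\omega t}U]_\infty=[\hat U]_\infty$, Lemma \ref{emb} gives
\[
[e^{\omega t}U]_\infty+\|(z,\theta)\|_{L^\infty(\Omega_\infty)}\le CR.
\]
In particular $|\frac12\mu(\theta)-a|\le CR$. Applying Lemma \ref{nonlin} with $\chi=e^{-\omega t}$, we obtain
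\begin{equation}\label{quad}
\|e^{\omega t}(\tfrac12\mu(\theta)-a)\Delta u\|_{L^p_\infty(L^r)}+\|e^{\omega t}F(U)\|_{Y_\infty}\le CR^2.
\end{equation}
By the weighted linear estimates, $\tilde u$ and $\tilde z$ have norm at most $C_1(\delta+R^2)$, for some $C_1\ge1$. So has $\tilde\theta$, provided that $\tilde z$ has norm at most $R$. Take $\delta_0=(2C_1)^{-2}$ and $R=2C_1\delta$. For $\delta\le\delta_0$ we have $C_1(\delta+R^2)\le R\le1$, so $\Phi$ maps the closed ball of radius $R$ in $\mathcal X$ into itself.

Along a weakly convergent sequence in this ball, the right-hand sides of \eqref{Phi} converge in distributions, by Step 2 applied on each finite interval. By \eqref{quad} they converge weakly in the weighted spaces. So $\Phi$ is weakly continuous and has a fixed point $U$, with $\|U\|_{\mathcal X}\le2C_1\delta$. By Steps 3 and 4 it is the unique strong solution on every finite interval. Its director converges uniformly to $d_\infty=\ee+z_\infty$, which is therefore a unit vector.

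The bounds \eqref{decay} for $d_\infty$, $\theta_\infty$, $u$ and $P$ are now known. The bound for $\theta-\theta_\infty$ follows from \eqref{quad} and Theorem \ref{heat} ii) with $(\alpha,\beta)=(s,q)$. For the director, \eqref{G} and $|u|+|\nabla d|\le C\delta e^{-\omega t}$ give
\[
e^{\omega t}\|G(t)\|_{W^{1,r}}\le C\delta\,e^{-\omega t}\big\|e^{\omega t}(\nabla u,\nabla z,\nabla^2z)(t)\big\|_{L^{2q}}.
\]
As $m>p$, H\"older's inequality yields $\|e^{\omega t}G\|_{L^p_\infty(V)}\le C\delta^2$. Theorem \ref{heat} ii), applied to \eqref{w}, shows that $\hat w=e^{\omega t}(w-\Psi(d_\infty))$ satisfies $\|\hat w\|_{\DD_\infty}\le C\delta_*$. By \eqref{Psi},
\[
e^{\omega t}(d-d_\infty)=\hat w-\big(z_\infty'\cdot\hat w'+\tfrac12e^{-\omega t}|\hat w'|^2\big)\ee,
\]
and $\hat w'=\hat z'$ has norm at most $C\delta$ in $L^\infty_\infty(W^{1,\infty})$. Now \eqref{tame} gives the remaining bound in \eqref{decay}.
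\end{proof}

\section{Appendix: Proof of Theorem \ref{var}}

Put $Lu=\partial_tu-\PP(a\Delta u)$, and write $\|\cdot\|$ for the norm of $L^p_\tau(L^r)$. For small $\tau$ we shall construct a bounded linear map
\[
S:L^p_\tau(L^r_\sigma)\to\{u\in W^{1,p}_\tau(L^r_\sigma)\cap L^p_\tau(D(A_r)):u(0)=0\}
\]
such that
\begin{equation}\label{half}
\|LSf-f\|\le\tfrac12\|f\|.
\end{equation}
This suffices. Indeed, $LS$ is then invertible. If $u_*$ is the solution from Theorem \ref{const} with viscosity $1$, no force and initial value $u_0$, then
\[
u=u_*+S(LS)^{-1}(\PP f-Lu_*),\qquad \nabla P=(I-\PP)(f+a\Delta u)
\]
satisfy \eqref{stokes} and \eqref{mr}.

We use Bogovski\u{\i}'s operator (\cite{BS}, \cite[Section III.3]{Ga}). It is a linear map on functions of mean zero, bounded from $L^r$ to $W^{1,r}_0$ and from $W^{1,r}_0$ to $W^{2,r}_0$, such that $\divv\Bog g=g$.

\medskip\noindent
\textit{(a) Gluing along the level sets.}
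Let $0<\varepsilon<1$. Choose $a_1,\dots,a_J\in[\min a,\max a]$, with $J\le C/\varepsilon$, such that the relatively open sets $\{|a-a_j|<\varepsilon\}$ cover $\overline\Omega$. Let $\phi_j\in C^\infty(\overline\Omega)$, $\phi_j\ge0$, be a partition of unity subordinate to them. For $v\in L^r_\sigma$ the function $\nabla\phi_j\cdot v$ has mean zero, so we may define
\[
Q_jv=\phi_jv-\Bog(\nabla\phi_j\cdot v).
\]
Each $Q_j$ is a bounded operator on $L^r_\sigma$ and on $D(A_r)$, and $\sum_jQ_j=I$. Given $f\in L^p_\tau(L^r_\sigma)$, let $u_j$ be the solution from Theorem \ref{const} of
\[
\partial_tu_j=a_j\PP\Delta u_j+f,\qquad u_j(0)=0,
\]
and put $Sf=\sum_jQ_ju_j$. We have $\|u_j\|_{M^{p,r}_\tau}\le C\|f\|$, with $C$ independent of $j$, $\varepsilon$ and $\tau$.

For $v\in D(A_r)$, write $\Delta v=\PP\Delta v+\nabla\pi_v$, where $\pi_v\in W^{1,r}$ has mean zero. Since $\partial_tSf=f+\sum_ja_jQ_j\PP\Delta u_j$ and $\PP(\phi_j\nabla\pi_v)=-\PP(\pi_v\nabla\phi_j)$, we find
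\begin{equation}\label{error}
LSf-f=\PP\sum_j(a_j-a)\phi_j\Delta u_j+\PP\sum_jK_ju_j,
\end{equation}
where
\begin{align*}
K_jv={}&a_j\big\{\pi_v\nabla\phi_j-\Bog(\nabla\phi_j\cdot\PP\Delta v)\big\}\\
&-a\big\{2\nabla\phi_j\cdot\nabla v+v\Delta\phi_j-\Delta\Bog(\nabla\phi_j\cdot v)\big\}.
\end{align*}

\medskip\noindent
\textit{(b) The principal error.}
Let $\ell=\min\{p,r\}>1$. Pointwise,
\[
\Big|\sum_j(a_j-a)\phi_j\Delta u_j\Big|\le\varepsilon\max_j|\Delta u_j|\le\varepsilon\Big(\sum_j|\Delta u_j|^\ell\Big)^{1/\ell}.
\]
By the triangle inequality in $L^{p/\ell}_\tau(L^{r/\ell})$, the first term of \eqref{error} has norm at most
\[
C\varepsilon\Big(\sum_j\|\Delta u_j\|^\ell\Big)^{1/\ell}\le C\varepsilon J^{1/\ell}\|f\|\le C\varepsilon^{1-1/\ell}\|f\|.
\]
We fix $\varepsilon$, independently of $\tau$, so that this is at most $\frac14\|f\|$.

\medskip\noindent
\textit{(c) The compact error.}
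In $K_jv$, the first brace is bounded in $W^{1,r}$ by $C\|v\|_{W^{2,r}}$, and the second is bounded in $L^r$ by $C\|v\|_{W^{1,r}}$. By Rellich's theorem, $K_j:D(A_r)\to L^r$ is compact. Hence, for every $\eta>0$,
\[
\|K_jv\|_{L^r}\le\eta\|v\|_{W^{2,r}}+C_\eta\|v\|_{L^r}.
\]
(Otherwise there would be unit vectors $v_n\in D(A_r)$ with $v_n\to0$ in $L^r$ and $\|K_jv_n\|_{L^r}\ge\eta$. They would tend weakly to zero in $D(A_r)$, contradicting compactness.) Since $u_j(0)=0$, we have $\|u_j\|\le\tau\|\partial_tu_j\|$. The second term of \eqref{error} therefore has norm at most $CJ(\eta+C_\eta\tau)\|f\|$. This is at most $\frac14\|f\|$ if we choose first $\eta$ and then $\tau$ small. So \eqref{half} holds, and Theorem \ref{var} is proved.\qed

\begin{thebibliography}{99}

\bibitem{AT} H. Abels and Y. Terasawa, \emph{On Stokes operators with variable viscosity in bounded and unbounded domains}, Math. Ann. \textbf{344} (2009), 381--429.

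\bibitem{Am} H. Amann, \emph{Linear and Quasilinear Parabolic Problems, Vol. I}, Birkh\"auser, 1995.

\bibitem{BX} D. Bian and Y. Xiao, \emph{Global solution to the nematic liquid crystal flows with heat effect}, J. Differential Equations \textbf{263} (2017), 5298--5329; arXiv:1604.04082.

\bibitem{BX2} D. Bian and Y. Xiao, \emph{Global well-posedness of non-isothermal inhomogeneous nematic liquid crystal flows}, Discrete Contin. Dyn. Syst. Ser. B \textbf{26} (2021), 1243--1272.

\bibitem{BS} W. Borchers and H. Sohr, \emph{On the equations $\operatorname{rot}v=g$ and $\operatorname{div}u=f$ with zero boundary conditions}, Hokkaido Math. J. \textbf{19} (1990), 67--87.

\bibitem{BP} D. Bothe and J. Pr\"uss, \emph{$L_p$-theory for a class of non-Newtonian fluids}, SIAM J. Math. Anal. \textbf{39} (2007), 379--421.

\bibitem{Da} R. Danchin, \emph{Density-dependent incompressible fluids in bounded domains}, J. Math. Fluid Mech. \textbf{8} (2006), 333--381.

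\bibitem{DL} F. De Anna and C. Liu, \emph{Non-isothermal general Ericksen--Leslie system: derivation, analysis and thermodynamic consistency}, Arch. Ration. Mech. Anal. \textbf{231} (2019), 637--717.

\bibitem{dGP} P.-G. de Gennes and J. Prost, \emph{The Physics of Liquid Crystals}, 2nd ed., Oxford University Press, 1993.

\bibitem{DHP} R. Denk, M. Hieber and J. Pr\"uss, \emph{$\mathcal R$-boundedness, Fourier multipliers and problems of elliptic and parabolic type}, Mem. Amer. Math. Soc. \textbf{166} (2003), no. 788.

\bibitem{Er} J. L. Ericksen, \emph{Hydrostatic theory of liquid crystals}, Arch. Ration. Mech. Anal. \textbf{9} (1962), 371--378.

\bibitem{FRS} E. Feireisl, E. Rocca and G. Schimperna, \emph{On a non-isothermal model for nematic liquid crystals}, Nonlinearity \textbf{24} (2011), 243--257.

\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

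\bibitem{GHHS} M. Geissert, H. Heck, M. Hieber and O. Sawada, \emph{Weak Neumann implies Stokes}, J. Reine Angew. Math. \textbf{669} (2012), 75--100.

\bibitem{GS} Y. Giga and H. Sohr, \emph{Abstract $L^p$ estimates for the Cauchy problem with applications to the Navier--Stokes equations in exterior domains}, J. Funct. Anal. \textbf{102} (1991), 72--94.

\bibitem{Gr} G. Grubb, \emph{Regularity of spectral fractional Dirichlet and Neumann problems}, Math. Nachr. \textbf{289} (2016), 831--844.

\bibitem{HNPS} M. Hieber, M. Nesensohn, J. Pr\"uss and K. Schade, \emph{Dynamics of nematic liquid crystal flows: the quasilinear approach}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{33} (2016), 397--408.

\bibitem{HP} M. Hieber and J. Pr\"uss, \emph{Thermodynamical consistent modeling and analysis of nematic liquid crystal flows}, arXiv:1504.01237.

\bibitem{HP2} M. Hieber and J. Pr\"uss, \emph{Dynamics of the Ericksen--Leslie equations with general Leslie stress I: the incompressible isotropic case}, Math. Ann. \textbf{369} (2017), 977--996.

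\bibitem{HW} X. Hu and D. Wang, \emph{Global solution to the three-dimensional incompressible flow of liquid crystals}, Comm. Math. Phys. \textbf{296} (2010), 861--880.

\bibitem{Le} F. M. Leslie, \emph{Some constitutive equations for liquid crystals}, Arch. Ration. Mech. Anal. \textbf{28} (1968), 265--283.

\bibitem{LX} J. Li and Z. Xin, \emph{Global weak solutions to non-isothermal nematic liquid crystals in 2D}, arXiv:1307.2065.

\bibitem{LLW} F.-H. Lin, J. Lin and C. Wang, \emph{Liquid crystal flows in two dimensions}, Arch. Ration. Mech. Anal. \textbf{197} (2010), 297--336.

\bibitem{LL} F.-H. Lin and C. Liu, \emph{Nonparabolic dissipative systems modeling the flow of liquid crystals}, Comm. Pure Appl. Math. \textbf{48} (1995), 501--537.

\bibitem{PS} J. Pr\"uss and G. Simonett, \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}, Birkh\"auser, 2016.

\bibitem{Se} R. Seeley, \emph{Interpolation in $L^p$ with boundary conditions}, Studia Math. \textbf{44} (1972), 47--60.

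\bibitem{Tr} H. Triebel, \emph{Interpolation Theory, Function Spaces, Differential Operators}, North-Holland, 1978.

\end{thebibliography}

\end{document}
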